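\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cK}{\ensuremath{\mathbf{K}}}
\newcommand{\cM}{\ensuremath{\mathbf{M}}}
\newcommand{\cH}{\ensuremath{\mathbf{H}}}
\newcommand{\cB}{\ensuremath{\mathbf{B}}}
\newcommand{\Lin}{\ensuremath{\mathbf{Lin}}}
\newcommand{\Unb}{\ensuremath{\mathbf{Unb}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Distances of Heegaard splittings via short curves}
\author{Claude}
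\date{Autonomous unpublished manuscript}

\begin{abstract}
A~Abrams and S~Schleimer [Geom.\ Topol.\ 2005] proved a dichotomy for
the Heegaard splittings $(S,\VV,h^n(\VV))$, where $\VV$ is the set of
meridians of a handlebody and $h$ is pseudo-Anosov. If neither
invariant lamination of $h$ is a limit of meridians, the distance
grows linearly in $n$ with bounded error. Otherwise it is bounded.
They also gave three further criteria for the first alternative.

We give a short proof of their whole theorem from classical facts
about laminations. A compactness argument yields a finite set of
curves whose $h$--translates are bottlenecks, both for geodesics in
the curve graph and for sets of meridians. This takes the place of
Klarreich's theorem, the quasi-convexity of $\VV$, and the stability
of quasi-geodesics.
\end{abstract}

\maketitle

\section{Introduction}

J~Hempel~\cite{Hempel} defined the \emph{distance} of a Heegaard
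splitting as the distance, in the curve graph of the splitting
surface, between the meridians of one handlebody and those of the
other. Adapting an argument of T~Kobayashi~\cite{Kobayashi}, he found
splittings of arbitrarily large distance by gluing with powers of a
suitable pseudo-Anosov map. A~Abrams and S~Schleimer determined
exactly which maps are suitable, and how fast the distance then
grows~\cite[Theorem~1.1]{AS}.

\begin{theorem}[Abrams--Schleimer]
\label{Thm:Main}
Let $V$ be a handlebody of genus $g\geq 2$, with boundary $S$ and set
of meridians $\VV$. Let $h\colon S\to S$ be pseudo-Anosov, with
invariant laminations $\LL^\pm$ and average displacement $\alpha(h)$.
These six conditions are equivalent.
\begin{itemize}
\item[\cK:] Each of $\LL^+$ and $\LL^-$ has full type with respect to
some pants decomposition of $V$.
\item[\cM:] Both $\LL^+$ and $\LL^-$ belong to the Masur domain of $V$.
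\item[\cH:] Neither $\LL^+$ nor $\LL^-$ belongs to the closure
$\overline{\VV}$ of $\VV$ in $\PML(S)$.
\item[\cB:] The set $\VV$ has bounded projection to an invariant axis
of $h$ in the curve graph.
\item[\Lin:] The difference $d(\VV,h^n(\VV))-n\cdot\alpha(h)$ is
bounded for $n\in\NN$.
\item[\Unb:] The distance $d(\VV,h^n(\VV))$ is unbounded for $n\in\NN$.
\end{itemize}
\end{theorem}

See Definitions~\ref{Def:Axis}, \ref{Def:Masur} and~\ref{Def:Full} for
the terminology.

The proof in~\cite{AS} rests on four substantial theorems. Three are
due to H~Masur and Y~Minsky: the curve graph is Gromov hyperbolic,
$\alpha(h)$ is positive~\cite{MM99}, and $\VV$ is
quasi-convex~\cite{MM04}. The fourth is E~Klarreich's description of
the Gromov boundary~\cite{Klarreich}. All four have since been
reproved. P~Przytycki and A~Sisto~\cite{PS} gave short proofs of the
first two, introducing \emph{bicorn curves}. K~Vokes~\cite{Vokes} used
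bicorns to prove the third. For the fourth see
U~Hamenst\"adt~\cite{Hamenstadt} and W~Pho-On~\cite{PhoOn}. The
simplest earlier route to Theorem~\ref{Thm:Main} that we know of
inserts these proofs into~\cite{AS}. On that route one must still
prove quasi-convexity, identify the boundary, and translate between
boundary points, projections and distances using the stability of
quasi-geodesics.

The proof given here omits all of these steps, and quotes none of the
four theorems. Section~\ref{Sec:Height} assigns to each curve a
\emph{height} $t$, which $h$ increases by one. Condition \cH\ says
that $t$ is bounded on $\VV$. The main point is the Bottleneck Lemma
of Section~\ref{Sec:Bottleneck}: there is a finite set of curves $F$
such that, whenever $t(y)\ll j\ll t(z)$,
\begin{itemize}
\item every geodesic from $y$ to $z$ passes near $h^j(F)$, and
\item if $y$ and $z$ are meridians, then so is some curve of $h^j(F)$.
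\end{itemize}
Both assertions come from one limiting argument, given in
Section~\ref{Sec:Crossing}. The first shows that \cH\ implies \Lin\
and \cB\ (Section~\ref{Sec:Forward}). The second gives the converses
(Section~\ref{Sec:Converse}). The last two sections deal with \cM\
and \cK. There the required pants decomposition is read off from an
ordering of the vertices of a single Whitehead graph.

Several ingredients are borrowed. The height is the balance time
of~\cite{MM99}, and a variant of it is used in~\cite{PS} to prove
$\alpha(h)>0$ just as we do. The only coarse geometry we need is that
bicorns lie near geodesics. This is a known fragment of the proof of
hyperbolicity~\cite{PS,Bowditch}, and Section~\ref{Sec:Bicorns}
reproduces it in full. Passing to limiting laminations is in the
spirit of~\cite{Kobayashi,Hempel}. Surgery on meridians close to an
invariant lamination goes back to A~Casson and D~Long~\cite{CL}. The
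sources for Section~\ref{Sec:K} are named there. What appears to be
new is the Bottleneck Lemma as a direct route to
Theorem~\ref{Thm:Main}, and the use of a vertex ordering to obtain \cK.

\section{The height of a curve}
\label{Sec:Height}

This section fixes terminology, lists the classical facts that we
assume, and restates \cH.

\subsection{Curves and meridians}
Give $S$ a hyperbolic metric. A \emph{curve} is an isotopy class of
essential simple closed curves, usually represented by its geodesic.
Only finitely many curves have length $\ell$ below any given bound. Two
geodesics \emph{cross} if they meet transversely somewhere.

The \emph{curve graph} $\CC$ has the curves as vertices, and an edge of
length one between any two disjoint curves. It is connected, and we
write $d$ for its metric. A \emph{meridian} is a curve bounding a disk
in $V$. The distance of the splitting $(S,\VV,h^n(\VV))$ is
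$d(\VV,h^n(\VV))$, the least distance between members of the two sets.

Fix a meridian $x$ and write $x_n=h^n(x)$ for $n\in\ZZ$.

\begin{define}
\label{Def:Axis}
The \emph{average displacement} is
$\alpha=\alpha(h)=\lim_{n\to\infty}d(x,x_n)/n$. An \emph{invariant
axis} $A$ is the union of the $h$--translates of a geodesic joining
some point of $\CC$ to its image under $h$. We say that $\VV$ has
\emph{bounded projection} to $A$ if, for some $\epsilon>0$, the set
\[
\Pi=\{p\in A \mid d(y,p)\leq d(y,A)+\epsilon \text{ for some } y\in\VV\}
\]
has finite diameter.
\end{define}

The limit $\alpha$ exists by subadditivity, does not depend on $x$,
and satisfies
\begin{equation}
\label{Eqn:Fekete}
d(x_m,x_n)\geq |n-m|\,\alpha .
\end{equation}
Any axis is at finite Hausdorff distance from the orbit $\{x_n\}$. We
use nothing else about it, so our arguments apply to every choice of
$A$ and $\epsilon$.

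A \emph{bicorn} of curves $a$ and $b$ is either $a$, or $b$, or an
embedded circle made of one arc of $a$ and one arc of $b$. Bicorns are
essential, because two geodesic arcs cannot bound a disk. The usual
disk surgery produces bicorns, as follows.

\begin{lemma}[Wave lemma]
\label{Lem:Wave}
Suppose a meridian $y$ crosses a union $C$ of disjoint meridians. Then
some arc $w\subset y$, with interior missing $C$, has both ends on the
same side of one component $u$ of $C$, and forms a meridian with
either arc of $u$ between its endpoints.
\end{lemma}

\begin{proof}
Span $C$ by disjoint disks, and span $y$ by a disk $E$ transverse to
them. Remove circles of intersection by innermost disk exchanges. An
arc of intersection that is outermost in $E$ cuts off a subdisk $E'$;
put $w=E'\cap y$. The same arc divides the disk spanning some
$u\subset C$ in two. The union of $E'$ with either half is a disk whose
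boundary is a bicorn.
\end{proof}

\subsection{Laminations}
We assume the following parts of Thurston's theory;
see~\cite{CB,FLP,Kapovich}. The space $\PML(S)$ is compact. Length
$\ell$ and intersection number $\iota$ extend continuously and
homogeneously to $\ML(S)$. The laminations $\LL^\pm$ carry measures,
which we fix, with $h(\LL^\pm)=\lambda^{\pm1}\LL^\pm$ for some
$\lambda>1$. They cross one another, and each $\LL\in\{\LL^+,\LL^-\}$
has these properties.
\begin{itemize}
\item[(L1)] Every half-leaf is dense in $\LL$, and the complementary
regions are finite-sided ideal polygons.
\item[(L2)] A measured lamination $\mu$ has $\iota(\mu,\LL)=0$ if and
only if it is a multiple of $\LL$.
\item[(L3)] If curves $y_n$ converge to $\LL$ in $\PML(S)$, then every
tangent line of $\LL$ is a limit of tangent lines of the $y_n$.
\end{itemize}

\subsection{Height}
Define the \emph{height} $t\colon\PML(S)\to[-\infty,\infty]$ by
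\[
t(\mu)=\frac{1}{2\log\lambda}\,
\log\frac{\iota(\mu,\LL^-)}{\iota(\mu,\LL^+)} .
\]
Then $t(h(\mu))=t(\mu)+1$. By (L2), $t$ is continuous and takes the
value $\pm\infty$ only at $\LL^\pm$. Since $\PML(S)$ is compact,
$t(y_n)\to\pm\infty$ if and only if $y_n\to\LL^\pm$. Hence:

\begin{lemma}
\label{Lem:Height}
Condition \cH\ holds if and only if $t$ is bounded on $\VV$. \qed
\end{lemma}

\section{Bicorns and geodesics}
\label{Sec:Bicorns}

This section proves two known lemmas. The first is from~\cite{PS}.

\begin{lemma}
\label{Lem:Thin}
For any curves $a,b,e$, each bicorn $c$ of $a$ and $b$ is within
distance two of a bicorn $c'$ of $a$ and $e$, or of $e$ and $b$.
\end{lemma}

\begin{proof}
We may assume that $e\neq a,b$ and that $c$ consists of arcs
$a'\subset a$ and $b'\subset b$. Move $e$ slightly, if necessary, to
miss the two corners of $c$. If $e$ meets $c$ at most twice, take
$c'=e$. Otherwise consider three points of $e\cap c$ that are
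consecutive along $e$. Two of them bound an arc $e'\subset e$ which
meets one of $a',b'$, say $a'$, exactly in its endpoints, and meets
the other at most once. Close up $e'$ along $a'$ to obtain $c'$.
Pushing $c'$ off $a'$ creates at most one further crossing with $c$.

In both cases $\iota(c,c')\leq2$. If $c$ and $c'$ cut $S$ into disks,
we would have $\chi(S)\geq 1-\iota(c,c')\geq-1$. As $g\geq2$ they do
not, and so $d(c,c')\leq 2$.
\end{proof}

The second follows by the argument B~Bowditch~\cite{Bowditch} gave for
a hyperbolicity criterion of Masur and Schleimer~\cite{MS}. The value
of the constant is unimportant; a better one appears in~\cite{CJM}.

\begin{lemma}[Bicorn lemma]
\label{Lem:Bicorn}
Every bicorn of $a$ and $b$ is within distance $18$ of every geodesic
of $\CC$ from $a$ to $b$.
\end{lemma}

\begin{proof}
By a bicorn of a geodesic edge path $G$ we mean a bicorn of its
endpoints. Let $D(n)$ be the supremum of $d(c,G)$ over all such $G$ of
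length at most $n$ and all bicorns $c$ of $G$. Then $D(1)=0$.
Bisecting $G$ and using Lemma~\ref{Lem:Thin} gives $D(2n)\leq D(n)+2$.
Thus $D(n)\leq2\lceil\log_2n\rceil$.

Fix $n$, let $G$ and $c$ realize $D=D(n)$, and let $p\in G$ be nearest
to $c$. Cut $G$ at its vertices at distance exactly $2D+5$ from $p$.
This leaves a middle piece, of length at most $4D+10$, and at most two
outer pieces. By Lemma~\ref{Lem:Thin}, used at most twice, $c$ is
within distance four of a bicorn of one of the pieces. That piece is
within $D+4+D$ of $p$, so it is the middle one. Therefore
\[
D\leq 4+D(4D+10)\leq 4+2\lceil\log_2(4D+10)\rceil,
\]
which forces $D\leq18$.
\end{proof}

\section{The crossing lemma}
\label{Sec:Crossing}

This section contains the limiting argument on which the proof rests.
An \emph{$R$--segment} is a geodesic path in $S$ of length $R$, not
necessarily embedded.

\begin{lemma}[Crossing lemma]
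\label{Lem:Crossing}
There is an $R>0$ with the following property. Let $y$ and $z$ be
curves with $t(y)\leq-R$ and $t(z)\geq R$. Then each $R$--segment in
$S$ crosses all $R$--segments of $y$, or crosses all $R$--segments
of~$z$.
\end{lemma}

\begin{proof}
Let $\LL$ be $\LL^+$ or $\LL^-$. By (L1), a complete geodesic $\gamma$
that does not cross $\LL$ is a leaf, or a diagonal of a complementary
polygon. In either case it is asymptotic to a half-leaf, so its tangent
lines accumulate on every tangent line of $\LL$. Crossing is an open
condition, so for complete geodesics we have:
\begin{itemize}
\item[($*$)] if $\gamma$ does not cross $\LL$, then every geodesic
crossing $\LL$ crosses $\gamma$.
\end{itemize}

Suppose the lemma fails for $R=1,2,3,\dots$. We obtain curves
$y_n\to\LL^-$ and $z_n\to\LL^+$, and $n$--segments $Y_n\subset y_n$,
$Z_n\subset z_n$ and $\sigma_n$, such that $\sigma_n$ crosses neither
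$Y_n$ nor $Z_n$. Pass to a subsequence along which the unit tangent
vectors at the three midpoints converge. The limits determine complete
geodesics $Y$, $Z$ and $\sigma$, and $\sigma$ crosses neither $Y$ nor
$Z$.

If $Y$ crossed $\LL^-$ then, by (L3), $y_n$ would cross itself for
large $n$. So $Y$ does not cross $\LL^-$, and by ($*$) neither does
$\sigma$. In the same way $\sigma$ does not cross $\LL^+$. Now apply
($*$) with $\gamma=\sigma$ and $\LL=\LL^+$. Some leaf of $\LL^-$
crosses $\LL^+$, so it crosses $\sigma$. This is a contradiction.
\end{proof}

\section{The bottleneck lemma}
\label{Sec:Bottleneck}

Fix $R$ as in Lemma~\ref{Lem:Crossing}, and let $F$ be the finite set
of curves of length at most $2R$. Neither $R$ nor $F$ depends on $V$.

\begin{lemma}[Bottleneck lemma]
\label{Lem:Bottleneck}
Let $y$ and $z$ be curves, and let $j$ be an integer with
$t(y)+R\leq j\leq t(z)-R$.
\begin{enumerate}
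\item The curves $y$ and $z$ cross.
\item Every geodesic of $\CC$ from $y$ to $z$ passes within distance
$18$ of $h^j(F)$.
\item If $y$ and $z$ are meridians, then $h^j(F)$ contains a meridian.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $h^{-j}$ replaces $\VV$ by the set of meridians of another
handlebody bounded by $S$. So we may assume that $j=0$.

(1) As $y$ is simple, its segments do not cross each other. By
Lemma~\ref{Lem:Crossing}, each $R$--segment of $y$ crosses each
$R$--segment of $z$.

(2) By Lemma~\ref{Lem:Bicorn} it suffices to find a bicorn of $y$ and
$z$ in $F$. If $y$ or $z$ lies in $F$ we are done. Otherwise an
$R$--segment $Y$ of $y$ is embedded, and it cuts $z$ into at least two
arcs, each of length at most $R$. Close up one of these along $Y$.

(3) Let $u$ be a shortest meridian. Apply Lemma~\ref{Lem:Crossing} to
an $R$--segment of $u$. It follows that $u$ crosses one of the two
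curves, say $y$, and cuts it into arcs of length at most $R$. Let $w$
be the arc provided by Lemma~\ref{Lem:Wave}. It forms a meridian with
the shorter arc of $u$ between its endpoints. Hence
$\ell(u)\leq\frac12\ell(u)+R$, and so $u\in F$.
\end{proof}

\begin{corollary}
\label{Cor:Positive}
We have $\alpha>0$. In particular \Lin\ implies \Unb.
\end{corollary}

\begin{proof}
By part (1), the heights of adjacent vertices of $\CC$ differ by less
than $2R+1$. Since $t(x_n)-t(x)=n$, this gives
$d(x,x_n)\geq n/(2R+1)$.
\end{proof}

\section{H implies Lin and B}
\label{Sec:Forward}

In this section we apply part (2) of the Bottleneck Lemma.

\begin{theorem}
\label{Thm:Forward}
If \cH\ holds, then so do \Lin\ and \cB.
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:Height} there is an integer $N$ with $|t|+R\leq N$
on $\VV$. Put $K=36+2\max_{c\in F}d(x,c)$. Suppose that
\[
y\in h^i(\VV),\qquad z\in h^k(\VV),\qquad i+N\leq j\leq k-N .
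\]
By Lemma~\ref{Lem:Bottleneck}(2), a geodesic from $y$ to $z$ passes
within $K/2$ of $x_j$. Thus
\begin{equation}
\label{Eqn:Add}
d(y,z)\geq d(y,x_j)+d(x_j,z)-K .
\end{equation}
All three estimates below come from this inequality. Note that
$x_i\in h^i(\VV)$.

\emph{The upper bound.} Let $n\geq N$. By~\eqref{Eqn:Add} and
induction on $m$ we have $d(x,x_{mn})\geq m\,(d(x,x_n)-K)$. Divide by
$m$ and let $m\to\infty$ to get
\[
d(\VV,h^n(\VV))\leq d(x,x_n)\leq n\alpha+K .
\]

\emph{The lower bound.} Let $n\geq3N$, $y\in\VV$ and $z\in h^n(\VV)$.
Use~\eqref{Eqn:Add} with $j=N$, again with $j=n-N$, and then
use~\eqref{Eqn:Fekete}:
\[
d(y,z)\geq d(x_N,z)-K\geq d(x_N,x_{n-N})-2K\geq(n-2N)\alpha-2K .
\]
The two bounds cover all but finitely many $n$, so \Lin\ holds.

\emph{The projection.} Let $r$ be the Hausdorff distance between the
axis $A$ and the orbit $\{x_n\}$. Let $y\in\VV$ and $|n|\geq2N$.
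Use~\eqref{Eqn:Add} for the pair $y,x_n$, with $j=\pm N$ of the same
sign as $n$. Since $d(y,x_j)\geq d(y,A)-r$, we find
\[
d(y,x_n)\geq d(y,A)-r+(|n|-N)\alpha-K .
\]
On the other hand, each point of $\Pi$ is within $r$ of some $x_n$,
and then $d(y,x_n)\leq d(y,A)+\epsilon+r$ for some $y\in\VV$. For such
an $n$, either $|n|<2N$ or $(|n|-N)\alpha\leq K+\epsilon+2r$. As
$\alpha>0$, the set $\Pi$ is bounded.
\end{proof}

\section{The converse: each of Unb and B implies H}
\label{Sec:Converse}

In this section we apply part (3) of the Bottleneck Lemma.

\begin{theorem}
\label{Thm:Converse}
If \cH\ fails, then $d(\VV,h^n(\VV))\leq\diam F$ for all $n$, and \cB\
fails.
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:Height}, $t$ is unbounded on $\VV$. Say it is
unbounded above; otherwise argue in the same way with $j\to-\infty$.
For each integer $j\geq t(x)+R$ there is a meridian $z$ with
$t(z)\geq j+R$. Lemma~\ref{Lem:Bottleneck}(3), applied to $x$ and $z$,
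gives a meridian $u_j\in h^j(F)$.

Given $n$, take $j$ large. Then $u_j\in\VV$ and
$h^n(u_{j-n})\in h^n(\VV)$ both lie in $h^j(F)$. This proves the
distance bound.

Next, $d(u_j,x_j)$ and $d(x_j,A)$ are bounded independently of $j$. So
the points of $\Pi$ arising from $u_j$ stay a bounded distance from
$x_j$. Since $d(x,x_j)\geq j\alpha\to\infty$, the set $\Pi$ is
unbounded.
\end{proof}

\begin{remark}
The curves $h^{-j}(u_j)$ all lie in $F$. By the pigeonhole principle,
if \cH\ fails then $d(\VV,h^n(\VV))=0$ for some $n$ with
$1\leq n\leq|F|$. The existence of some $n\geq1$ with distance zero
also follows from a deeper theorem of I~Biringer, J~Johnson and
Y~Minsky~\cite{BJM}, which extends a power of $h$ over a nontrivial
compression body in $V$.
\end{remark}

\section{Equivalence of M and H}
\label{Sec:M}

This step is the same as in~\cite{AS}.

\begin{define}
\label{Def:Masur}
The \emph{Masur domain}~\cite{Masur} of $V$ consists of those
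$\mu\in\PML(S)$ with $\iota(\mu,\nu)>0$ for all $\nu\in\overline{\VV}$.
\end{define}

By (L2), the lamination $\LL^\pm$ lies outside the Masur domain exactly
when it lies in $\overline{\VV}$. So \cM\ and \cH\ are equivalent.

\section{Equivalence of K and H}
\label{Sec:K}

Throughout this section $\LL$ denotes either $\LL^+$ or $\LL^-$.

\subsection{Whitehead graphs}
A \emph{cut system} is a set of $g$ disjoint meridians whose disks cut
$V$ into one ball. A \emph{pants decomposition} of $V$ is a set of
disjoint meridians cutting $S$ into pairs of pants. Let $C$ be either
of these, placed so as to form no bigons with $\LL$. Cutting along $C$
divides $\LL$ into finitely many families of parallel arcs. The
\emph{Whitehead graph} has a vertex for each boundary circle of the
cut surface and an edge for each family. Give each edge the transverse
measure of its family as a weight. The weights are positive, and their
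total at a vertex $u$, counting loops twice, is $\iota(u,\LL)$.

\begin{define}
\label{Def:Full}
The lamination $\LL$ has \emph{full type} with respect to $C$ if the
Whitehead graph has no cut vertex, that is, no vertex whose removal
increases the number of components.
\end{define}

For a pants decomposition this says that the graph in each pair of
pants is a triangle. Indeed, no vertex is isolated. A loop separates
the other two vertices, so its base is a cut vertex. Without loops the
graph is a triangle or a path, and a path has a cut vertex.

\begin{theorem}
\label{Thm:K}
The lamination $\LL$ has full type with respect to some pants
decomposition of $V$ if and only if $\LL\notin\overline{\VV}$.
\end{theorem}

\subsection{Triangle inequalities}
The forward direction is the familiar obstruction by waves;
compare~\cite{Kobayashi,AS}.

\begin{lemma}
\label{Lem:KtoH}
If $\LL$ has full type with respect to a pants decomposition $C$ of
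$V$, then $\LL\notin\overline{\VV}$.
\end{lemma}

\begin{proof}
Consider the set of $\mu\in\PML(S)$ satisfying
\[
\iota(a,\mu)<\iota(b,\mu)+\iota(c,\mu)
\]
whenever $a,b,c$ are the boundary circles of one of the pairs of
pants, in any order. This set is open. It contains $\LL$, for which the
right side exceeds the left by twice the weight of the edge $bc$.

It contains no meridian $y$. If $y$ does not cross $C$, both sides
vanish. Otherwise Lemma~\ref{Lem:Wave} gives an essential arc of $y$
in some pair of pants with both ends on one circle $a$. This arc
separates $b$ from $c$. Every arc of $y$ leaving $b$ or $c$ must then
end on $a$, and the inequality fails.
\end{proof}

\subsection{Ordering the vertices}
Let $C$ be a cut system. Capping off the boundary circles of the cut
surface embeds the Whitehead graph $\Gamma$ in a sphere. A circle in
this sphere that misses the vertices, and has vertices on both sides,
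is a meridian. Its intersection number with $\LL$ is at most the total
weight that it crosses.

Call a set $X$ of vertices \emph{connected} if the subgraph it spans
is connected. In that case take a thin regular neighborhood of the
subgraph. For a vertex $q\notin X$, let $c(X,q)$ be the boundary of the
complementary disk containing $q$. This meridian separates $X$ from
$q$. It crosses only edges with exactly one end in $X$, each at most
once.

The next lemma is J\,H\,C~Whitehead's cut vertex
argument~\cite{Whitehead}. For laminations it is due to J-P~Otal
(see~\cite[Section~4]{Minsky}); a version credited to Masur appears
in~\cite{AS}.

\begin{lemma}
\label{Lem:Cut}
If $\LL\notin\overline{\VV}$, then for some cut system the graph
$\Gamma$ is connected and has neither cut vertices nor loops.
\end{lemma}

\begin{proof}
By (L2) and compactness, $\iota(\cdot,\LL)/\ell(\cdot)$ has a positive
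lower bound on $\overline{\VV}$. So only finitely many meridians have
$\iota(\cdot,\LL)$ below any given bound, and we may choose a cut
system $C$ minimizing $\iota(C,\LL)$.

If $X$ were the vertex set of a component of $\Gamma$, and $q\notin X$,
then $c(X,q)$ would miss $\LL$. This is impossible, so $\Gamma$ is
connected.

Suppose $u$ is a cut vertex. Let $\bar u$ be the vertex given by the
other side of the same meridian. Let $Z$ be the vertex set of a
component of $\Gamma-u$ not containing $\bar u$. Some edge joins $u$ to
$Z$, so we may form $c=c(Z\cup\{u\},\bar u)$. This circle crosses only
edges at $u$, and misses those from $u$ to $Z$. Hence
$\iota(c,\LL)<\iota(u,\LL)$. A disk bounded by $c$ divides the ball
into two balls, and regluing $u$ to $\bar u$ joins these into one. So
replacing $u$ by $c$ gives a cut system, contrary to the choice of $C$.

Finally, a loop is an essential arc, so it has vertices on both sides.
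Its base would be a cut vertex.
\end{proof}

Such a graph has an \emph{$st$--numbering}, in the sense of A~Lempel,
S~Even and I~Cederbaum~\cite{LEC}. We include the proof.

\begin{lemma}[Ordering lemma]
\label{Lem:Order}
Let $\Gamma$ be a connected graph with $m\geq3$ vertices and no cut
vertex. Its vertices can be ordered $v_1,\dots,v_m$ so that $v_1$ is
adjacent to $v_m$ and, for $1\leq k<m$, both $X_k=\{v_1,\dots,v_k\}$
and its complement $Y_k$ are connected.
\end{lemma}

\begin{proof}
Choose distinct adjacent vertices $v_1$ and $v_m$. Then $X_1$ and $Y_1$
are connected. Suppose $X_k$ has been chosen, with $k\leq m-2$. Since
$v_m$ is not a cut vertex, some vertex of $Y_k-v_m$ is adjacent to
$X_k$. Among these let $v_{k+1}$ be farthest from $v_m$, counting edges
in the subgraph spanned by $Y_k$. Then $X_{k+1}$ is connected.

Suppose $Y_k-v_{k+1}$ had a component missing $v_m$. As $v_{k+1}$ is
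not a cut vertex, that component would contain a vertex adjacent to
$X_k$. This vertex would be farther from $v_m$ than $v_{k+1}$ is. So
$Y_{k+1}$ is connected too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:K}]
Lemma~\ref{Lem:KtoH} gives one direction. For the other, take $C$ from
Lemma~\ref{Lem:Cut} and order the $m=2g$ vertices of $\Gamma$ by
Lemma~\ref{Lem:Order}. For $1\leq k<m$ put $c_k=c(X_k,v_m)$, using
nested neighborhoods so that these circles are disjoint. As $Y_k$ is
connected, $c_k$ separates $X_k$ from $Y_k$. So an edge $v_iv_j$ with
$i<j$ crosses each of $c_i,\dots,c_{j-1}$ once, and misses the others.

The circles $c_1$ and $c_{m-1}$ are parallel to the boundary circles
$v_1$ and $v_m$. Hence $C\cup\{c_2,\dots,c_{m-2}\}$ is a pants
decomposition of $V$, with one pair of pants bounded by
$c_{k-1},v_k,c_k$ for each $1<k<m$. No arc of $\LL$ in this pair of
pants returns to the circle it left, so there are no bigons. All three
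sides of the triangle occur:
\begin{itemize}
\item $c_{k-1}$ is joined to $v_k$, because $X_k$ is connected;
\item $v_k$ is joined to $c_k$, because $Y_{k-1}$ is connected;
\item $c_{k-1}$ is joined to $c_k$ by the edge $v_1v_m$.
\end{itemize}
Thus $\LL$ has full type.
\end{proof}

Applying Theorem~\ref{Thm:K} to $\LL^+$ and to $\LL^-$ shows that \cK\
is equivalent to \cH. Section~\ref{Sec:M} does the same for \cM.
Corollary~\ref{Cor:Positive} and Theorems~\ref{Thm:Forward}
and~\ref{Thm:Converse} give
$\cH\Rightarrow\Lin\Rightarrow\Unb\Rightarrow\cH$ and
$\cH\Leftrightarrow\cB$. Theorem~\ref{Thm:Main} follows.

\begin{thebibliography}{99}

\bibitem{AS}
\textbf{A Abrams}, \textbf{S Schleimer}, \emph{Distances of Heegaard
splittings}, Geom. Topol. 9 (2005) 95--119

\bibitem{BJM}
\textbf{I Biringer}, \textbf{J Johnson}, \textbf{Y Minsky},
\emph{Extending pseudo-Anosov maps into compression bodies}, J. Topol.
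6 (2013) 1019--1042

\bibitem{Bowditch}
\textbf{B\,H Bowditch}, \emph{Uniform hyperbolicity of the curve
graphs}, Pacific J. Math. 269 (2014) 269--280

\bibitem{CB}
\textbf{A\,J Casson}, \textbf{S\,A Bleiler}, \emph{Automorphisms of
surfaces after Nielsen and Thurston}, LMS Student Texts 9, Cambridge
Univ. Press (1988)

\bibitem{CL}
\textbf{A\,J Casson}, \textbf{D\,D Long}, \emph{Algorithmic compression
of surface automorphisms}, Invent. Math. 81 (1985) 295--303

\bibitem{CJM}
\textbf{H Chang}, \textbf{X Jin}, \textbf{W\,W Menasco}, \emph{Origami
edge-paths in the curve graph}, arXiv:2008.09179

\bibitem{FLP}
\textbf{A Fathi}, \textbf{F Laudenbach}, \textbf{V Po\'enaru}
(editors), \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque
66--67 (1979)

\bibitem{Hamenstadt}
\textbf{U Hamenst\"adt}, \emph{Train tracks and the Gromov boundary of
the complex of curves}, arXiv:math/0409611

\bibitem{Hempel}
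\textbf{J Hempel}, \emph{3--manifolds as viewed from the curve
complex}, Topology 40 (2001) 631--657

\bibitem{Kapovich}
\textbf{M Kapovich}, \emph{Hyperbolic manifolds and discrete groups},
Progress in Mathematics 183, Birkh\"auser (2001)

\bibitem{Klarreich}
\textbf{E Klarreich}, \emph{The boundary at infinity of the curve
complex and the relative Teichm\"uller space}, preprint (1999)

\bibitem{Kobayashi}
\textbf{T Kobayashi}, \emph{Heights of simple loops and pseudo-Anosov
homeomorphisms}, from: ``Braids (Santa Cruz, CA, 1986)'', Contemp.
Math. 78 (1988) 327--338

\bibitem{LEC}
\textbf{A Lempel}, \textbf{S Even}, \textbf{I Cederbaum}, \emph{An
algorithm for planarity testing of graphs}, from: ``Theory of graphs
(Rome, 1966)'', Gordon and Breach (1967) 215--232

\bibitem{Masur}
\textbf{H Masur}, \emph{Measured foliations and handlebodies}, Ergodic
Theory Dynam. Systems 6 (1986) 99--116

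\bibitem{MM99}
\textbf{H Masur}, \textbf{Y Minsky}, \emph{Geometry of the complex of
curves. I. Hyperbolicity}, Invent. Math. 138 (1999) 103--149

\bibitem{MM04}
\textbf{H Masur}, \textbf{Y Minsky}, \emph{Quasiconvexity in the curve
complex}, arXiv:math/0307083

\bibitem{MS}
\textbf{H Masur}, \textbf{S Schleimer}, \emph{The geometry of the disk
complex}, J. Amer. Math. Soc. 26 (2013) 1--62

\bibitem{Minsky}
\textbf{Y Minsky}, \emph{On dynamics of $\mathrm{Out}(F_n)$ on
$\mathrm{PSL}_2(\mathbb{C})$ characters}, arXiv:0906.3491

\bibitem{PhoOn}
\textbf{W Pho-On}, \emph{Gromov boundaries of complexes associated to
surfaces}, PhD thesis, University of Illinois at Urbana--Champaign
(2017)

\bibitem{PS}
\textbf{P Przytycki}, \textbf{A Sisto}, \emph{A note on acylindrical
hyperbolicity of mapping class groups}, arXiv:1502.02176

\bibitem{Vokes}
\textbf{K\,M Vokes}, \emph{Uniform quasiconvexity of the disc graphs in
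the curve graphs}, arXiv:1703.10595

\bibitem{Whitehead}
\textbf{J\,H\,C Whitehead}, \emph{On certain sets of elements in a free
group}, Proc. London Math. Soc. (2) 41 (1936) 48--56

\end{thebibliography}

\end{document}
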